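\documentclass[aps,prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{How much company does a diphoton resonance need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spin--0 resonance in the diphoton channel unbalances the forward helicity
sum-rule, from which Roig and Sanz-Cillero inferred that it has partners with
$J\geq2$. Recent theorems restrict the masses of such partners. Here we bound
their strengths, $(2J+1)\Gamma_{\gamma\gamma}/m^3$, from below. We prove that
the spinning states other than the lightest helicity--2 tensor carry at least a
fraction $667/12-80\ln2\simeq13.2\%$ of the scalar strength. This constant is
optimal. For every even $L\geq4$ we give an explicit lower bound on the strength
of the spins $J\geq L$, optimal within a factor $1.46$ uniformly in $L$. If the
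spins $J\geq4$ start strictly above the tensor, their strength cannot fall faster
than a power of $L$ fixed by the mass ratio. No bound on the spins $J\geq3$ in
terms of the scalar strength alone is possible. The derivations are analytic and
allow for a continuum.
\end{abstract}

\maketitle

\section{Introduction}

Two photons are among the cleanest final states in which a collider can find a
new particle, and one would like to know what such a discovery would imply for
the rest of the spectrum. Roig and Sanz-Cillero~\cite{RSC} addressed this question
with the forward helicity sum-rule~\cite{SR}. They showed that a spin--0
resonance $\mS$ must be compensated by states with $J\geq2$, and argued that these
belong to an infinite tower. Assuming that the lightest tensor $\mT$ dominates,
they estimated
\begin{equation}
\Gamma_{\mT\to\gamma\gamma}\approx\frac{\Gamma_{\mS\to\gamma\gamma}}{5}
\left(\frac{M_\mT}{M_\mS}\right)^3 .
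\label{eq.dom}
\end{equation}

Since then, crossing symmetry away from the forward direction has been turned
into a systematic tool~\cite{TWZ,CHVD}, also for photons~\cite{HMRV}. It orders
the spins and bounds the masses at which they first appear~\cite{BG}. These
masses form a concave sequence~\cite{BR,BCGM}, which for photons has been
established for the even spins by Huang, Lindwasser and Tsai~\cite{HLT}.
Such theorems locate the higher-spin states, but a state counts in them however
small its width is. On the side of couplings, the closest work is that of Berman
and Riva~\cite{BR} on planar scalar amplitudes. They used the crossing relation at
finite momentum transfer to bound the coupling of a leading resonance from above,
in units of a low-energy coefficient. By smearing this relation numerically, as in
Ref.~\cite{CHMRS}, they found that a product of two poles is extremal in the limit
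of degenerate masses.

We use the photon version of that relation and find smearing functions in closed
form. They give the exact minimum of the strength neglected in
Eq.~(\ref{eq.dom}), see Eq.~(\ref{eq.main}), and nearly optimal lower bounds along
the whole tower, see Eq.~(\ref{eq.tower}).

\section{Non-forward sum-rules}

We consider the contribution of a massive sector to light-by-light scattering,
neglecting photon loops and gravity. Let $\sigma^J_{\Delta\lambda}$ be the
inclusive $\gamma\gamma$ cross section with angular momentum $J$ and helicity
difference $\Delta\lambda$. One has $J=0,2,4,\dots$ for $\Delta\lambda=0$ and
$J=2,3,4,\dots$ for $\Delta\lambda=2$. We write
\begin{equation}
\av{f}_{\Delta\lambda}=\sum_J\int\frac{{\rm d}m^2}{\pi m^2}\,
\sigma^J_{\Delta\lambda}(m^2)\,f(m,J),\qquad \av{f}=\av{f}_0+\av{f}_2 ,
\end{equation}
and call this positive measure the \emph{strength}. A narrow resonance has strength
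$w=16\pi(2J+1)\Gamma_{R\to[\gamma\gamma]_{\Delta\lambda}}/m^3$. The total spin--0
strength is $w_\mS$, with $0<w_\mS<\infty$.

The amplitude for $\gamma(+)\gamma(+)\to\gamma(+)\gamma(+)$ is $s^2F(t,u)$, and its
crossed channels describe $\Delta\lambda=2$. The partial waves involve the
Legendre and Jacobi polynomials
\begin{equation}
p_J(x)=P_J(1-2x),\qquad
q_J(x)=P^{(0,4)}_{J-2}(1-2x)={}_2F_1(2-J,J+3;1;x),
\end{equation}
with $\int_0^1(1-x)^4q_Jq_{J'}\,{\rm d}x=\delta_{JJ'}/(2J+1)$. The Wigner function
$d^J_{\Delta\lambda,\Delta\lambda}$ at $\cos\theta=1+2t/m^2$, which we denote
$d_J(t)$, equals $p_J(-t/m^2)$ or $(1+t/m^2)^2q_J(-t/m^2)$. Expanding in
eigenstates of $J_y$ gives
\begin{equation}
d_J(t)=\sum_{|k|\leq J}\pi_k\,e^{k\eta},\qquad \cosh\eta=1+\frac{2t}{m^2},
\qquad \pi_k=\pi_{-k}\geq0,\quad\sum_k\pi_k=1 .
\label{eq.fourier}
\end{equation}

We make three assumptions.
\begin{itemize}
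\item[(a)] There is a mass gap, and for some $\delta>0$ the fixed-$t$ dispersion
relation
\begin{equation}
F(t,u)=\av{\frac{p_J(-t/m^2)}{m^2+t+u}}_0+\av{\frac{q_J(-t/m^2)}{m^2-u}}_2
\label{eq.disp}
\end{equation}
holds and converges absolutely for $|t|,|u|\leq\delta$. This is the usual
representation of an amplitude that is analytic at low energies and grows more
slowly than $s^2$~\cite{HMRV,HLT}.
\item[(b)] Crossing symmetry holds, $F(t,u)=F(u,t)$.
\item[(c)] The forward sum-rule~\cite{SR} holds,
$\int{\rm d}s\,(\sigma_2-\sigma_0)/s=0$.\footnote{This is the input of
Ref.~\cite{RSC}. It requires the difference of the two forward amplitudes to grow
more slowly than $s$, and does not follow from (a) and (b). We need it only for
the statements that involve $w_\mS$.}
\end{itemize}

Choose a mass $\mu$ such that the states with $m<\mu$ have bounded spin, and set
$t=-\mu^2x$, $u=-\mu^2v$ and $y=\mu^2/m^2$. Then (a) and (b) give
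\begin{equation}
\av{\frac{y\,q_J(xy)}{1+vy}-\frac{y\,q_J(vy)}{1+xy}}_2
+\av{y\,\frac{p_J(xy)-p_J(vy)}{1-(x+v)y}}_0=0 .
\label{eq.cross}
\end{equation}
The second kernel is a polynomial, since $p_J(x)=p_J(1-x)$ for even $J$. It
vanishes for $J=0$, so the scalar masses play no role.

Equation~(\ref{eq.cross}) holds, with uniform convergence, for small $v$ and for
$x$ in a complex neighbourhood of $[0,1]$. To see this, take $\delta$ small
compared with the gap and with $\mu^2$. Let $|u|\leq\delta/2$ and let $t$ lie within
$\delta/2$ of $[-\mu^2,0]$. For $m\geq\mu$ such $t$ lie inside the ellipse through
$\delta$ with foci $-m^2$ and $0$, where Eq.~(\ref{eq.fourier}) gives
$|d_J(t)|\leq d_J(\delta)$. If $m>2\mu$, all denominators are of order $m^2$, and
both kernels are bounded by a constant times $d_J(\delta)/m^2$. If
$\mu\leq m\leq2\mu$, the same bound follows by applying the maximum principle to the
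polynomial parts, because $|m^2+t|\geq\delta$ on the ellipse. This bound is
integrable by (a). The states with $m<\mu$ have finite strength and bounded
kernels. The left-hand side of Eq.~(\ref{eq.cross}) is therefore analytic in this
region and vanishes throughout it. We may integrate it in $x$ and differentiate it
in $v$ term by term.

\section{Sum-rule with a spin--0 resonance and the lightest tensor}

Let $M_\mT$ be the lowest mass at which spins $J\geq2$ occur, and $w_\mT\geq0$ the
strength with $J=\Delta\lambda=2$ at this mass. Let $H_0$ and $H_2$ be all the
remaining strength with $J\geq2$ in the two helicity channels. The
estimate~(\ref{eq.dom}) neglects $H=H_0+H_2$. To bound $H$ from below we may take it
finite, so that (c) reads
\begin{equation}
w_\mS=w_\mT+H_2-H_0 .
\label{eq.forward}
\end{equation}

Define
\begin{equation}
I[f]=5\int_0^1(1-x)^4f(x)\,{\rm d}x,\qquad
c=I\left[\frac1{1+x}\right]=80\ln2-\frac{655}{12}=0.86844\ldots
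\end{equation}
We take $\mu=M_\mT$, so that $0<y\leq1$ for all spinning states, and act on the
kernels $K(x,v)$ of Eq.~(\ref{eq.cross}) with
\begin{equation}
K\ \longmapsto\ I[k]-c\,k(0),\qquad
k(x)=\tfrac12\,(3+\partial_v)K\big|_{v=0}.
\end{equation}
The integral selects spin two at $y=1$, and the derivative controls the large
spins. The result is the sum-rule $\av{A_J(y)}_2+\av{B_J(y)}_0=0$, with
\begin{align}
A_J&=\frac y2\Big\{(3-y)\big(I[q_J(xy)]-c\big)+(N_Jy-3)(1-y)E(y)\Big\},
\label{eq.A}\\
B_J&=\frac{y^2}{2}J(J+1)\left(I\Big[\frac1{1-xy}\Big]-c\right)
-\frac y2\,I\left[\big(1-p_J(xy)\big)
\Big(\frac3{1-xy}+\frac y{(1-xy)^2}\Big)\right].
\label{eq.B}
\end{align}
Here $N_J=-q_J'(0)=(J-2)(J+3)$ and $E(y)=I[x/((1+x)(1+xy))]$. The function $E$
decreases from $E(0)=1-c$ to $E(1)=240\ln2-665/4$, so $0.1<E<0.14$. We now bound
the coefficients on $0<y\leq1$.

\emph{Helicity two, $J=2$.} Since $q_2=1$ and $E\leq1-c$,
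\begin{equation}
A_2(y)\geq(1-c)\,y^2 .
\label{eq.A2}
\end{equation}

\emph{Helicity two, $J\geq3$.} The moments $I[x^k]=k!/(6)_k$ and Euler's
transformation give
\begin{equation}
I[q_J(xy)]={}_2F_1(2-J,J+3;6;y)=(1-y)R_J,\qquad
R_J=\frac{P^{(5,1)}_{J-3}(1-2y)}{P^{(5,1)}_{J-3}(1)} .
\end{equation}
Hence
\begin{equation}
A_J+c=\frac{1-y}{2}\Big\{c(2-y)+y(3-y)R_J+y(N_Jy-3)E\Big\}.
\end{equation}
One has $R_3=1$ and $R_4=1-4y/3\geq-1/3$. In general $|R_J|\leq1$, because
$|P_n^{(\alpha,\beta)}|$ on $[-1,1]$ is largest at $1$ when
$\alpha\geq\beta\geq-1/2$ (Theorem 7.32.1 of Ref.~\cite{Szego}). With
$0.86<c<0.87$, the expression in braces is at least
\begin{equation*}
1.72-1.29y\quad(J=3),\qquad 1.72-2.29y+1.4y^2\quad(J=4),\qquad
1.72-4.29y+3.4y^2\quad(J\geq5).
\end{equation*}
The first is positive, and the other two have negative discriminant. Thus
\begin{equation}
A_J(y)\geq-c\qquad(J\geq3),\quad\text{with equality only at }y=1 .
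\label{eq.AJ}
\end{equation}

\emph{Helicity zero.} For $J=2$ the kernel is $-6y^2(x-v)$, which gives
$B_2=-(3c-\frac32)y^2>-1.106$. For even $J\geq4$ one has $P_J\geq-3/7$ on $[-1,1]$.
Indeed, the largest interior maximum of $|P_J|$ is the one closest to $1$
(Theorem 7.3.1 of Ref.~\cite{Szego}); it decreases with $J$~\cite{Szego2}; and it
equals $3/7$ for $J=4$. Convexity in $y$ gives
\begin{equation*}
1+\frac y6\leq I\Big[\frac1{1-xy}\Big]\leq1+\frac y4,\qquad
I\Big[\frac1{(1-xy)^2}\Big]\leq1+\frac{2y}3 .
\end{equation*}
Inserting these bounds and $J(J+1)\geq20$ in Eq.~(\ref{eq.B}), and using $c<7/8$,
\begin{equation*}
B_J\geq-\frac{15}7y+\Big(10(1-c)-\frac54\Big)y^2+\frac{25}{21}y^3
\geq-\frac{15}7y+\frac{25}{21}y^3\geq-\frac{10}7\sqrt{\frac35}>-1.107 .
\end{equation*}
Therefore $B_J\geq-10/9$ for all $J\geq2$.

The three bounds turn the sum-rule into
\begin{equation}
(1-c)\av{\frac{M_\mT^4}{m^4}}_{2,\,J=2}\ \leq\
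c\,\av{1}_{2,\,J\geq3}+\frac{10}9\,\av{1}_{0,\,J\geq2}.
\label{eq.master}
\end{equation}
This form also covers a broad tensor, with $M_\mT$ the lower end of its line shape.
Heavier tensors with $\Delta\lambda=2$, such as a Kaluza--Klein tower, only add to
the left-hand side.

In particular $(1-c)w_\mT\leq cH_2+\frac{10}9H_0$. With Eq.~(\ref{eq.forward}) this
becomes $(1-c)w_\mS\leq H_2+(c+\frac19)H_0$. Since $c+\frac19<1$, we obtain our main
result,
\begin{equation}
\boxed{\ H\ \geq\ \Big(\frac{667}{12}-80\ln2\Big)\,w_\mS\ =\ 0.13155\ldots\times w_\mS .\ }
\label{eq.main}
\end{equation}

The constant cannot be improved. Equality requires $H_0=0$ and, by
Eqs.~(\ref{eq.A2}) and (\ref{eq.AJ}), that all the helicity--2 strength be at $y=1$.
Equation~(\ref{eq.cross}) at $v=0$ then fixes the residue at that mass to be
$w_\mS/(1+x)$. For a single scalar this means
\begin{equation}
F=w_\mS\left[\frac1{M_\mS^2-s}+\frac{M_\mT^2}{(M_\mT^2-t)(M_\mT^2-u)}\right].
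\label{eq.extremal}
\end{equation}
The second term is an infinite-spin amplitude of the type introduced in
Ref.~\cite{CHVD}. To check its positivity, use Rodrigues' formula and integrate by
parts:
\begin{equation}
\frac y{1+xy}=\sum_{J\geq2}\gamma_J(y)\,q_J(x),\qquad
\gamma_J(y)=(2J+1)\int_0^1x^{J-2}(1-x)^{J+2}
\Big(\frac y{1+xy}\Big)^{J-1}{\rm d}x .
\label{eq.gamma}
\end{equation}
For $y>0$ the $\gamma_J$ are positive and increasing. Thus Eq.~(\ref{eq.extremal})
satisfies (a)--(c), and it saturates Eq.~(\ref{eq.main}) because $\gamma_2(1)=c$.

If the spinning states decay only with $\Delta\lambda=2$, as is assumed for the
tensor in Eq.~(\ref{eq.dom}), that estimate is replaced by the optimal inequality
\begin{equation}
\Gamma_{\mT\to\gamma\gamma}\leq c\;\frac{\Gamma_{\mS\to\gamma\gamma}}5
\left(\frac{M_\mT}{M_\mS}\right)^3 .
\end{equation}
For the benchmark of Ref.~\cite{RSC}, $w_\mS=0.5$~TeV$^{-2}$, Eq.~(\ref{eq.main})
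requires $H>0.065$~TeV$^{-2}$. The perturbative loops were estimated there at
$10^{-4}$~TeV$^{-2}$.

A gap above the tensor can be used by taking $\mu$ to be the mass at which $H$
starts. For $\mu=\sqrt2M_\mT$ the tensor enters with
$A_2(2)=1+2c-3(\frac{405}{32}\ln3-\frac{105}8)=0.398\ldots$, and the same steps give
$H\geq w_\mS A_2(2)/(A_2(2)+c)>0.31\,w_\mS$.

\section{Sum-rules for arbitrary spin}

Fix an even $L\geq4$ and take $\mu=M_L$, where $M_L$ is any mass below which there are
no states with $J\geq L$. The lower spins may have any mass. At $v=0$,
Eq.~(\ref{eq.cross}) reads
\begin{equation}
\av{\frac y{1+xy}}_2=\av{y\,q_J(xy)}_2+\av{y\,\frac{p_J(xy)-1}{1-xy}}_0 .
\label{eq.v0}
\end{equation}
We apply the projector $\ell[f]=(2L+1)\int_0^1(1-x)^4q_L(x)f(x)\,{\rm d}x$. The
left-hand side becomes $\av{\gamma_L(y)}_2$. On the right-hand side every state
with $J<L$ drops out, since its kernel is a polynomial of degree at most $L-3$.

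The remaining states have $y\leq1$, so $1-x\leq1-xy$. The Cauchy--Schwarz inequality
$\ell[f]^2\leq(2L+1)\int_0^1(1-x)^4f^2{\rm d}x$ and the substitution $z=xy$ give
\begin{align*}
\ell[y\,q_J(xy)]^2&\leq(2L+1)\,y\int_0^y(1-z)^4q_J(z)^2\,{\rm d}z
\leq y\,\frac{2L+1}{2J+1},\\
\ell\Big[\frac{y\,p_J(xy)}{1-xy}\Big]^2&\leq(2L+1)\,y\int_0^yp_J(z)^2\,{\rm d}z
\leq y\,\frac{2L+1}{2J+1}.
\end{align*}
The last term, $\ell[-y/(1-xy)]=\gamma_L(-y)$, is negative because $L-1$ is odd. We
conclude that
\begin{equation}
\boxed{\ W_L\equiv\av{1}_{J\geq L}\ \geq\
\av{\frac{M_L}m\sqrt{\frac{2L+1}{2J+1}}\,}_{J\geq L}\ \geq\
\av{\gamma_L\!\left(\frac{M_L^2}{m^2}\right)}_2 .\ }
\label{eq.tower}
\end{equation}

By (c), there is a finite mass $\Lambda$ below which the helicity--2 strength reaches
$w_\mS/2$. Hence $W_L\geq\frac12w_\mS\,\gamma_L(M_L^2/\Lambda^2)>0$ for every even
$L\geq4$. The scalar thus requires unbounded spins, with an explicit minimum
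strength which grows as they are made heavier.

Keeping only the lightest tensor on the right-hand side, and taking $M_L\geq M_\mT$,
\begin{equation}
W_L\geq\gamma_L(M_L^2/M_\mT^2)\,w_\mT\geq\gamma_L(1)\,w_\mT .
\label{eq.towerT}
\end{equation}
For instance, $\gamma_4(1)=6192\ln2-85839/20\simeq0.0173$ and
$\gamma_4(2)\simeq0.083$. The maximum of $x(1-x)/(1+x)$ on $[0,1]$ is
$\rho=3-2\sqrt2$, so by Laplace's method $\gamma_L(1)$ is of order $\sqrt L\,\rho^L$.

The constant $\gamma_L(1)$ is close to the best possible one.
Equation~(\ref{eq.gamma}) gives $\gamma_{J+1}(1)\leq\frac{11}9\rho\,\gamma_J(1)$ for
$J\geq4$. The amplitude~(\ref{eq.extremal}) therefore has
\begin{equation}
\frac{W_L}{w_\mT}=\frac1c\sum_{J\geq L}\gamma_J(1)
\leq\frac{\gamma_L(1)}{c\,(1-11\rho/9)}<1.46\,\gamma_L(1)
\qquad\text{for all }L\geq4 .
\end{equation}

\section{Sum-rules with a gap between spins two and four}

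The amplitude~(\ref{eq.extremal}) has all spins at one mass. Suppose instead that
$w_\mT>0$ and $M_4>M_\mT$, as for a Regge trajectory. We show that an exponential
decrease of $W_L$ is then impossible. We use the log-convexity of partial waves at
imaginary angle~\cite{CKSZ} and H\"older's inequality, following the proofs of the
mass bounds in Refs.~\cite{BR,BCGM,HLT}.

Set $\mu=M_\mT=1$ and $X=ty$. The polynomial $q_J(-X)$ has non-negative coefficients,
and for even $J$
\begin{equation*}
p_J(-X)={}_2F_1\big(-\tfrac J2,\tfrac{J+1}2;1;-4X(1+X)\big)
=\sum_ka_kX^k(1+X)^k,\qquad a_k\geq0 .
\end{equation*}
The terms of order $v^0$ and $v^2$ in Eq.~(\ref{eq.cross}) are
\begin{align}
\av{y\,q_J(-X)}_2+\Big\langle y\sum_{k\geq1}a_kX^k(1+X)^{k-1}\Big\rangle_0
&=\av{\frac y{1-X}}_2,
\label{eq.o0}\\
\av{y^3q_J(-X)}_2+\Big\langle y^3\sum_{k\geq3}a_kX^k(1+X)^{k-3}\Big\rangle_0
&=\av{\frac{y^3q_J''(0)}{2(1-X)}}_2+\av{y^3a_2(1-X)}_0 .
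\label{eq.o2}
\end{align}
The kernels on the left have non-negative Taylor coefficients in $t$. By monotone
convergence, each left-hand side is finite at $t>0$ exactly when the Taylor series
of the right-hand side converges there.

In Eq.~(\ref{eq.o0}) this series diverges at $t=1$, because of the tensor. In
Eq.~(\ref{eq.o2}) it converges for $t<M_4^2$, because $q_J''=0$ for $J\leq3$. The terms
of $p_J$ with $k\leq2$ are integrable by (a), and $1+X$ is bounded because of the
gap. With $D=d_J(1)$ we find
\begin{equation}
\av{yD}=\infty,\qquad \av{y^3d_J(t)}<\infty\quad\text{for }0<t<M_4^2 .
\label{eq.two}
\end{equation}

Let $\beta\geq0$ be such that $\vartheta=(\beta+6)/(\beta+2)<M_4$, and choose
$\vartheta^2<t<M_4^2$. Since $\eta(t)=2\,{\rm arcsinh}(\sqrt t/m)$, we have
$\eta(t)\geq\vartheta\,\eta(1)$ for all $m$ above some $m_0$. For these states
Eq.~(\ref{eq.fourier}) and Jensen's inequality give $D^\vartheta\leq d_J(t)$.

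The states with $m\leq m_0$ make a finite contribution to $\av{yD}$, by the second
part of Eq.~(\ref{eq.two}). So do those with $J\leq m$, for which
$D\leq e^{J\eta(1)}\leq e^2$. For all other states,
\begin{equation*}
yD=(y^3D^\vartheta)^{1/\vartheta}(m^\beta)^{1-1/\vartheta}
\leq\big(y^3d_J(t)\big)^{1/\vartheta}(J^\beta)^{1-1/\vartheta}.
\end{equation*}
If $\av{J^\beta}$ were finite, H\"older's inequality would make $\av{yD}$ finite, in
contradiction with Eq.~(\ref{eq.two}). Restoring units,
\begin{equation}
\av{J^\beta}=\infty\qquad\text{for all }\beta\geq0\text{ with }
\beta>\beta_*=2\,\frac{3M_\mT-M_4}{M_4-M_\mT}.
\label{eq.power}
\end{equation}
Consequently $W_L$ is not $O(L^{-\beta})$ for any $\beta>\max(\beta_*,0)$. For
$M_4=\sqrt2M_\mT$, for example, a decrease as fast as $L^{-8}$ is excluded.

\section{Sum-rule with a widely spread spin--2 tower}

Our bounds on the higher spins involve either the lightest tensor or a mass ratio.
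This is unavoidable: there are amplitudes obeying (a)--(c) for which
$\av{1}_{J\geq3}/w_\mS$ is arbitrarily small. We build them from
\begin{equation}
F_{\tau,r}=\frac\tau{(\tau-t)(r\tau-u)}+(t\leftrightarrow u),\qquad \tau>0,\ r\geq1 .
\end{equation}
This has helicity--2 strengths $\gamma_J(1/r)$ at $m^2=\tau$ and $\gamma_J(r)/r$ at
$m^2=r\tau$. Their sum is the coefficient of $q_J$ in $g_r(x)=1/(r+x)+1/(1+rx)$. We
write $f_J$ for the coefficient of $q_J$ in a function $f$.

First, the span of the $g_r$ is dense in the norm $\sum_JJ^3|f_J|$. Otherwise, by the
Hahn--Banach theorem, a non-zero sequence $h_J=O(J^3)$ would annihilate it. It
defines a distribution $h[f]=\sum h_Jf_J$ supported in $[0,1]$. The transform
$G(r)=h[1/(r+x)]$ is analytic outside $[-1,0]$, vanishes at infinity and obeys
$G(r)=-G(1/r)/r$. The last expression is analytic outside $(-\infty,-1]$, so $G$ can
be singular only at $r=-1$. Then $h$ is a finite combination of derivatives at $x=1$,
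and $h_J=h[q_J]$ is $(-1)^J\binom{J+2}4$ times a non-zero polynomial in $J$. This
contradicts $h_J=O(J^3)$.

Second, we arrange positivity. Let $b_J=\int_1^\infty(g_r)_J\,{\rm d}r/r^2$, so that
$\sum b_J=3/2$. Restricting to $J^2\leq r\leq2J^2$ and $1/(2J)\leq x\leq1/J$ in
Eq.~(\ref{eq.gamma}) shows that $b_J\geq\kappa J^{-3}$ for some $0<\kappa\leq1$. Given
$\epsilon>0$, choose a finite combination $f$ of the $g_r$ within $\epsilon\kappa$ of
$q_2=1$. Then $|f_J-\delta_{J2}|\leq\epsilon b_J$. Define
\begin{equation}
\tilde f=f+2\epsilon\int_1^Rg_r\,\frac{{\rm d}r}{r^2}\equiv\int_1^Rg_r\,{\rm d}\nu(r),
\end{equation}
with $\nu$ a signed measure. Once $R$ exceeds all the $r$ used in $f$, the added term
dominates at large $J$, since $\gamma_J(r)/\gamma_J(r')$ grows exponentially for
$r>r'$. For the finitely many other $J$, it exceeds $\epsilon b_J$ after increasing $R$.
Thus $\tilde f_J\geq0$ for all $J$, with $\tilde f_2\geq1-\epsilon$ and
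$\sum_{J\geq3}\tilde f_J\leq4\epsilon$.

Finally, consider $\int_1^Z({\rm d}\tau/\tau)\int{\rm d}\nu(r)F_{\tau,r}$ with $Z>R$.
Its strength per unit $\ln m^2$ is $\tilde f_J$ for $R\leq m^2\leq Z$. In the end
regions $[1,R]$ and $[Z,RZ]$ it is at least $-2\|\nu\|\gamma_J(R)$, where $\|\nu\|$ is
the total variation. We restore positivity there by adding
$2R\|\nu\|\int({\rm d}\tau/\tau)F_{\tau,R}$, integrated over $[1/R,1]\cup[Z/R,Z]$.
A scalar pole then enforces (c). The end regions and the added terms have a strength
independent of $Z$, while that of the central region grows like $\ln Z$. As
$Z\to\infty$, the ratio $\av{1}_{J\geq3}/w_\mS$ tends to at most
$4\epsilon/(1-\epsilon)$, which proves the claim.

\section{Conclusions}

For a spin--0 diphoton resonance, assumptions (a)--(c) imply the following.

i) The scalar and the lightest tensor never exhaust the forward sum-rule. Further
spinning strength of at least $(667/12-80\ln2)\,w_\mS$ is required, and this constant
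is optimal.

ii) The tower anticipated in Ref.~\cite{RSC} has an explicit minimum strength above
every spin, Eq.~(\ref{eq.tower}). In terms of the lightest tensor the bound is optimal
within a factor $1.46$ for all even $L\geq4$. With a gap between spins two and four,
the strength cannot fall faster than a power of the spin.

iii) The scalar strength alone does not bound the spins $J\geq3$. Their share can be
made arbitrarily small by spreading the spin--2 strength over many scales.

Optimality here refers to the class defined by (a)--(c). We do not claim that a local
field theory realizes Eq.~(\ref{eq.extremal}), and allowing only finitely many spins at
each mass might raise the constants. The bounds constrain sums of strengths, which
may be carried by resonances or by a continuum. They do not limit $M_\mT/M_\mS$, which
is arbitrary in Eq.~(\ref{eq.extremal}).

\end{document}
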